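\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\N}{\mathbb N}
\newcommand{\BA}{\mathsf{BA}}
\newcommand{\BAc}{\mathsf{BA_c}}
\newcommand{\EBA}{\mathsf{EBA}}
\newcommand{\U}{\mathsf U}
\newcommand{\IE}{\mathsf I\exists_1}
\newcommand{\IS}{\mathsf I\Sigma_1}
\newcommand{\PTF}{\operatorname{PTF}}
\newcommand{\PTRF}{\operatorname{PTRF}}
\newcommand{\PR}{\mathcal{PR}}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\Lr}{\Leftrightarrow}
\newcommand{\monus}{\mathbin{\dot-}}

\title{A short proof of the Ardeshir--Khaniki--Shahriari theorem\\
on Basic Arithmetic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ardeshir, Khaniki and Shahriari proved that the provably total functions of
Basic Arithmetic $\BA$ form a proper subclass of the primitive recursive
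functions, that those of its extensions $\BA+\U$, $\BAc$ and $\EBA$ are exactly
the primitive recursive functions, and that of these four theories only $\EBA$
proves the MRDP theorem. We give a short proof of all these statements.
Properness follows from the compactness of $\N\cup\{\infty\}$, and MRDP for
$\EBA$ from a single induction on formulas. The proof uses no Kripke semantics,
cut elimination, negative translation or theorem of Parsons.
\end{abstract}

\section{Introduction}

Basic Arithmetic, introduced by Ruitenburg \cite{R}, is arithmetic over a logic
in which modus ponens is weakened. The theory $\BA+\U$ adds cancellation for
addition, $\BAc$ adds cut-off subtraction, and $\EBA$ \cite{AH} adds the
sequent $\top\to\bot\Ra\bot$. Write $\PTF(T)$ and $\PTRF(T)$ for the provably
total and the provably total recursive functions of $T$, and $\PR$ for the
primitive recursive functions. Full definitions are in Section~\ref{defs}.

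\begin{theorem}[Ardeshir, Khaniki and Shahriari \cite{AKS}]\leavevmode
\begin{enumerate}
\item[(a)] $\PTF(\BA)=\PTRF(\BA)\subsetneq\PR$. Neither parity nor cut-off
subtraction is provably total in $\BA$.
\item[(b)] $\PTF(T)=\PTRF(T)=\PR$ for $T=\BA+\U$, $\BAc$ and $\EBA$.
\item[(c)] MRDP fails in $\BA$, $\BA+\U$ and $\BAc$, even in its weak form.
\item[(d)] MRDP holds in $\EBA$.
\end{enumerate}
In each of the four theories, every provably total function is definable by a
positive existential formula of the language $\{0,S,+,\cdot,<\}$.
\end{theorem}

\paragraph{Previous work.}
Salehi \cite{S} proved $\PTF(\BA)\subseteq\PR$ by primitive recursive
realizability. The only proof of the full theorem that we know is the one in
\cite{AKS}. Ye \cite{Y} proved by categorical methods that the provably total
functions of a coherent arithmetic are exactly $\PR$. That theory has symbols
for all primitive recursive functions and is not one of the four considered
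here.

\paragraph{What is new.}
The contribution is a simpler proof. It differs from \cite{AKS} in four places.
\begin{enumerate}
\item \emph{Properness.} The key step in \cite{AKS} is an overspill lemma for
$\N^*=\N\cup\{\infty\}$. It is proved by induction on the number of unknowns in
a polynomial system, with a case analysis of its solutions. We replace it by
the observation that geometric formulas define closed sets
(Lemma~\ref{compact}).
\item \emph{MRDP in $\EBA$.} The proof in \cite{AKS} develops an auxiliary
theory $\mathsf{EB}\Delta_0$, proves its least number principle and Kripke
completeness, shows that the nodes of its models satisfy $\mathsf I\Delta_0$,
formalizes exponentiation, and applies the Gaifman--Dimitracopoulos theorem
\cite{GD}. We replace all of this by one induction on formulas
(Section~\ref{last}).
\item \emph{Upper bounds.} These are obtained in \cite{AKS} from Parsons'
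theorem $\PTRF(\IS)\subseteq\PR$, a syntactic elimination of cut-off
subtraction, and an extension of Salehi's soundness theorem. We prove all four
at once, directly and without indices of recursive functions
(Lemma~\ref{witness}).
\item \emph{Lower bounds.} A three-step Henkin construction
(Lemma~\ref{transfer}) replaces free-cut elimination, and a short derivation
(Lemma~\ref{cancel}) replaces the negative translation of Peano Arithmetic
into $\EBA$.
\end{enumerate}
We keep from \cite{AKS} the structure $\N^*$, the two translations in
Section~\ref{negative}, the counterexample for (c), the derivation of $\U$ in
$\BAc$, and the reduction of the lower bounds to existential induction.
Everything we need about them is proved here. The witnesses in
Section~\ref{upper} follow Kleene's realizability clauses for
$\land,\lor,\exists$; compare \cite{B,S,Y}. The use of compactness to solve
equations is classical in universal algebra \cite{M}.

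\paragraph{What is quoted.}
Parts (a) and (c) and all the upper bounds are proved from the definitions. The
lower bound in (b), with its positive existential definitions, implies that
every recursively enumerable set is Diophantine. So every proof must include or
quote the number theory of the MRDP theorem. Like \cite{AKS}, we quote it in
the form of Kaye's theorem on classical arithmetic. We also use the textbook
representation of primitive recursive functions in $\IS$. These two facts,
stated in Section~\ref{last}, are our only external inputs, and both are
already inputs to \cite{AKS}.

\section{The theories}\label{defs}

Let $L=\{0,S,+,\cdot,<\}$. The \emph{prime} formulas are the atomic formulas,
$\top$ and $\bot$. Formulas are built from them by $\land$, $\lor$, $\exists x$
and the construction $\forall\bar x(A\to B)$. We call a formula of this last
form a \emph{$\forall$-formula}. The list $\bar x$ may be empty, so an
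implication $A\to B$ is a $\forall$-formula. We write $\neg A$ for $A\to\bot$,
$A\leftrightarrow B$ for $(A\to B)\land(B\to A)$, and $s\le t$ for
$s<t\lor s=t$.

The theories derive sequents $A\Ra B$. A formula $A$ standing alone means
$\top\Ra A$, and $A\Lr B$ denotes the two sequents $A\Ra B$ and $B\Ra A$.
Substitutions must not capture variables. The axioms and rules of $\BA$ are as
follows.

\begin{description}
\item[(G)] The axioms
\begin{gather*}
A\Ra A,\qquad A\Ra\top,\qquad \bot\Ra A,\qquad
A\land(B\lor C)\Ra(A\land B)\lor(A\land C),\\
A\land\exists xB\Ra\exists x(A\land B)\quad(x\text{ not free in }A),\\
x=x,\qquad x=y\land A\Ra A[x/y]\quad(A\text{ atomic}).
\end{gather*}
The rules are cut (from $A\Ra B$ and $B\Ra C$ infer $A\Ra C$), substitution of
terms for free variables, and three reversible rules:
\begin{itemize}
\item $A\Ra B\land C$ is interderivable with the pair $A\Ra B$, $A\Ra C$;
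\item $B\lor C\Ra A$ is interderivable with the pair $B\Ra A$, $C\Ra A$;
\item $\exists xB\Ra A$ is interderivable with $B\Ra A$, if $x$ is not free
in $A$.
\end{itemize}
\item[(Ar)] The axioms
\begin{gather*}
Sx=0\Ra\bot,\qquad Sx=Sy\Ra x=y,\qquad x<y\Lr\exists z(x+Sz=y),\\
x+0=x,\qquad x+Sy=S(x+y),\qquad x\cdot0=0,\qquad x\cdot Sy=x\cdot y+x.
\end{gather*}
\item[(Ind)] From $A\Ra A[x/Sx]$ infer $A[x/0]\Ra A$.
\item[($\forall$I)] From $A\land B\Ra C$ infer $A\Ra\forall\bar x(B\to C)$, if
no variable of $\bar x$ is free in $A$.
\item[The $\forall$-axioms:]
\begin{align}
\forall\bar x(A\to B)\land\forall\bar x(B\to C)&\Ra\forall\bar x(A\to C),
 \label{trans}\\
\forall\bar x(A\to B)&\Ra\forall\bar y(A\to B)
 \quad(\bar y\text{ not free on the left}),\label{inst}\\
\forall\bar x(A\to B)\land\forall\bar x(A\to C)&\Ra
 \forall\bar x(A\to B\land C),\notag\\
\forall\bar x(B\to A)\land\forall\bar x(C\to A)&\Ra
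 \forall\bar x(B\lor C\to A),\notag\\
\forall\bar x(A\to B)&\Ra
 \forall\bar x(A[\bar x/\bar t]\to B[\bar x/\bar t]),\notag\\
\forall\bar yx(B\to A)&\Ra\forall\bar y(\exists xB\to A)
 \quad(x\text{ not free in }A),\notag\\
\forall\bar yx(A\to A[x/Sx])&\Ra\forall\bar yx(A[x/0]\to A).\notag
\end{align}
\end{description}

The theory $\BA+\U$ adds the axiom $\U\colon x+y=x+z\Ra y=z$. The theory $\EBA$
adds $\top\to\bot\Ra\bot$. The theory $\BAc$ adds a function symbol $\monus$,
allowed in all the schemas, and the axioms
\[
x\le y\Ra x\monus y=0,\qquad y\le x\Ra Sx\monus y=S(x\monus y).
\]
All four theories are \emph{sound}: each derivable sequent, read as a
universally closed classical implication, is true in $\N$.

A formula is \emph{geometric} if it has no $\forall$-subformula, and a sequent
is geometric if both its sides are. By (G), a geometric formula is provably
equivalent to a prenex one; these are the \emph{positive existential}, or
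$\exists_1^+$, formulas. The $\Delta_0$ formulas are built from prime formulas
by $\land,\lor,\to$ and the bounded quantifiers $\exists x(x<t\land A)$ and
$\forall x(x<t\to A)$, where $x$ does not occur in $t$. The $\Sigma_1$ formulas
are the formulas $\exists\bar xA$ with $A\in\Delta_0$ and $\bar x$ possibly
empty. Thus $\exists_1^+\subseteq\Sigma_1$.

A formula $A(\bar x,y)$ \emph{defines $f\colon\N^k\to\N$ in $T$} if it defines
the graph of $f$ in $\N$ and $T$ proves the \emph{existence} and
\emph{uniqueness} sequents
\[
\top\Ra\exists yA(\bar x,y),\qquad A(\bar x,u)\land A(\bar x,v)\Ra u=v.
\]
The class $\PTF(T)$ consists of the functions defined in $T$ by some formula,
and $\PTRF(T)$ of those defined in $T$ by a $\Sigma_1$ formula. \emph{MRDP
holds in $T$} if for every $\Sigma_1$ formula $A$ there is an $\exists_1^+$
formula $B$, with the same free variables, such that $T\vdash A\Lr B$. The
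\emph{weak form} asks only that $T\vdash A\leftrightarrow B$.

Finally, the usual inductions prove in $\BA$ the commutative semiring laws
(with $1=S0$), then $x=0\lor\exists y(x=Sy)$, and then trichotomy,
$x<y\lor x=y\lor y<x$. In each case the induction formula is the geometric
formula being proved.

\section{The upper bounds}\label{upper}

Fix a primitive recursive pairing bijection $\langle\cdot,\cdot\rangle$ with
primitive recursive projections. Define the \emph{witnesses} of a sentence with
parameters from $\N$ as follows.
\begin{itemize}
\item A prime formula or $\forall$-formula is witnessed by every number if it
is true in $\N$, and by no number otherwise.
\item $\langle u,v\rangle$ witnesses $A\land B$ iff $u$ witnesses $A$ and $v$
witnesses $B$.
\item $\langle i,u\rangle$ witnesses $A\lor B$ iff either $i=0$ and $u$
witnesses $A$, or $i>0$ and $u$ witnesses $B$.
\item $\langle n,u\rangle$ witnesses $\exists xA(x)$ iff $u$ witnesses $A(n)$.
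\end{itemize}
A sentence has a witness iff it is true.

\begin{lemma}\label{witness}
If one of the four theories proves $A(\bar x)\Ra B(\bar x)$, then there is a
primitive recursive $F$ such that $F(\bar a,w)$ witnesses $B(\bar a)$ whenever
$w$ witnesses $A(\bar a)$.
\end{lemma}

\begin{proof}
We use induction on the derivation. The choice of the list $\bar x$ does not
matter, since superfluous variables can be set to $0$.

If $B$ is prime or a $\forall$-formula, then $F=0$ works, by soundness. This
covers ($\forall$I), the $\forall$-axioms, the equality axioms, the extra
axioms of the three extensions, and all of (Ar) except
$x<y\Ra\exists z(x+Sz=y)$. For that axiom take $\langle y\monus Sx,0\rangle$.

The other axioms of (G) and the reversible rules need only pairing, projections
and definition by cases. For example, if $F(n,\bar a,w)$ works for $B\Ra A$,
then $(\bar a,\langle n,w\rangle)\mapsto F(n,\bar a,w)$ works for
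$\exists xB\Ra A$, and conversely. Cut is composition. Substitution is
composition with the functions denoted by the substituted terms. Finally, if
$F(n,\bar a,w)$ works for $A\Ra A[x/Sx]$, where $n$ is the value of $x$, then
\[
H(0,\bar a,w)=w,\qquad H(n+1,\bar a,w)=F(n,\bar a,H(n,\bar a,w))
\]
works for $A[x/0]\Ra A$.
\end{proof}

Suppose $A$ defines $f$ in $T$, and apply the lemma to the existence sequent.
Then $f(\bar a)$ is the first coordinate of $F(\bar a,0)$. Hence
\begin{equation}\label{ub}
\PTRF(T)\subseteq\PTF(T)\subseteq\PR\qquad\text{for all four theories }T.
\end{equation}

\section{Proof of (a) and (c)}\label{negative}

Let $A^\circ$ be the geometric formula obtained from $A$ by replacing each
outermost $\forall$-subformula by $\top$. This operation fixes geometric
formulas, commutes with substitution and creates no free variables. Since
$\land,\lor,\exists$ are monotone, $A$ implies $A^\circ$ in $\N$.

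\begin{lemma}\label{erase}
Let $T$ be $\BA$, $\BA+\U$ or $\BAc$. If $T\vdash A\Ra B$, then
$A^\circ\Ra B^\circ$ has a derivation in $T$ containing only geometric
formulas.
\end{lemma}

\begin{proof}
Apply $^\circ$ throughout the derivation. The $\forall$-axioms and the
conclusions of ($\forall$I) become axioms of the form $C\Ra\top$. Every other
axiom or rule becomes an instance of itself.
\end{proof}

Let $\N^*=\N\cup\{\infty\}$ be the one-point compactification of the discrete
space $\N$. It is a compact Hausdorff space in which $\N$ is dense. Extend the
operations of $\N$ by
\[
S\infty=a+\infty=\infty+a=\infty,\qquad
a\cdot\infty=\infty\cdot a=
\begin{cases}0&\text{if }a=0,\\ \infty&\text{if }a\ne0.\end{cases}
\]
These operations are continuous; for multiplication at $(0,\infty)$ and
$(\infty,0)$, note that $0$ is an isolated point. Interpret $x<y$ as
$\exists z(x+Sz=y)$. Then $\N$ is a substructure of $\N^*$.

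\begin{lemma}\label{compact}
Every geometric $L$-formula defines a closed subset of a power of $\N^*$.
Consequently, every sequent with a $\BA$-derivation containing only geometric
formulas is true in $\N^*$.
\end{lemma}

\begin{proof}
Equations define closed sets, by continuity. Finite unions and intersections of
closed sets are closed, and by compactness so are projections of closed sets.
This proves the first assertion, including the case of $<$.

The axioms and rules (G) are valid in every structure. The four recursion
equations of (Ar) hold in $\N^*$ by density, and its other axioms are
immediate. For (Ind), suppose that $A\Ra A[x/Sx]$ is true in $\N^*$, and fix
parameters $\bar b$ in $\N^*$ for which $A(0,\bar b)$ holds. The set
$\{a:\N^*\models A(a,\bar b)\}$ contains $\N$ and is closed, so it is all of
$\N^*$.
\end{proof}

\begin{proof}[Proof of (a)]
Let $A$ define $f$ in $\BA$. By Lemma~\ref{erase}, the existence and uniqueness
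sequents of $A^\circ$ have geometric derivations in $\BA$. So $A^\circ$ defines
in $\N$ a function whose graph contains that of $f$, that is, $f$ itself. Thus
an $\exists_1^+$ prenex form of $A^\circ$ defines $f$ in $\BA$. With \eqref{ub}
this gives $\PTF(\BA)=\PTRF(\BA)\subseteq\PR$.

By Lemma~\ref{compact}, $A^\circ$ defines a closed, single-valued relation on
$\N^*$. This relation contains the graph of $f$, because geometric formulas are
preserved from a substructure to an extension. Hence \emph{the closure of the
graph of $f$ is single-valued}. But the closure of the graph of parity contains
both $(\infty,0)$ and $(\infty,1)$. Likewise, the points $(n,n,0)$ and
$(n+1,n,1)$ of the graph of $\monus$ converge to $(\infty,\infty,0)$ and
$(\infty,\infty,1)$. So neither function is in $\PTF(\BA)$.
\end{proof}

The same argument excludes the characteristic function of every infinite,
coinfinite set.

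\begin{proof}[Proof of (c)]
Let $T$ be $\BA$, $\BA+\U$ or $\BAc$. Obtain $A^\bullet$ from $A$ by replacing
each outermost $\forall$-subformula $\forall\bar x(B\to C)$ by
$\forall\bar x(B^\circ\to C^\circ)$. We claim that if $T\vdash A\Ra B$, then
$A^\bullet\Ra B^\bullet$ is true in $\N$.

Use induction on the derivation. Every axiom or rule other than ($\forall$I)
becomes an instance of itself. If ($\forall$I) is applied to $A\land B\Ra C$,
then $A^\circ\land B^\circ\Ra C^\circ$ is true by Lemma~\ref{erase} and
soundness. Since $A^\bullet$ implies $(A^\bullet)^\circ=A^\circ$, the sequent
$A^\bullet\Ra\forall\bar x(B^\circ\to C^\circ)$ is true. This proves the claim.

Now $\top\to\bot$ is a $\Sigma_1$ sentence. Suppose that
$T\vdash(\top\to\bot)\leftrightarrow G$ for a geometric sentence $G$. By
soundness $G$ is false. By the claim,
$((\top\to\bot)\to G)^\bullet$ is true. This sentence is $\top\to G$, so $G$
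is true, a contradiction.
\end{proof}

\section{Transferring classical proofs}

Let $\mathsf{PA}^-$ be the classical theory of nonnegative parts of discretely
ordered commutative rings, with $Sx=x+1$. Let $\IE$ and $\IS$ be its extensions
by the induction axioms, with parameters, for existential formulas and for
$\Sigma_1$ formulas respectively. An \emph{existential} formula has the form
$\exists\bar xA$ with $A$ quantifier-free. In $\mathsf{PA}^-$, $\neg(s=t)$ is
equivalent to $s<t\lor t<s$, and $\neg(s<t)$ to $t\le s$. Therefore
\begin{equation}\label{pos}
\text{every existential formula is equivalent in $\mathsf{PA}^-$ to an
$\exists_1^+$ formula.}
\end{equation}

\begin{lemma}\label{transfer}
Every geometric $L$-sequent provable in $\IE$ is provable in $\BA+\U$.
\end{lemma}

\begin{proof}
In this proof, formulas are geometric $L$-formulas, taken up to renaming of
bound variables, and provability refers to $\BA+\U$. Let $A_0\Ra B_0$ be
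unprovable. We construct a model of $\IE$ in which it fails.

Enumerate all pairs $(C,x)$ of a formula and a variable, and write $C(t)$ for
$C[x/t]$. Starting from $A_0\Ra B_0$, we add conjuncts on the left and
disjuncts on the right, keeping the current sequent $A\Ra B$ unprovable. At the
stage for $(C,x)$ we take three steps, in which $z$ always denotes a fresh
variable.
\begin{enumerate}
\item Add $C$ on the left or on the right. One choice is possible, since
$A\land C\Ra B$ and $A\Ra B\lor C$ together yield $A\Ra B$.
\item If $C=\exists yD$ was added on the left, add $D[y/z]$ on the left too.
The sequent stays unprovable, by the axiom and rule for $\exists$.
\item If $A\land C(z)\Ra B\lor C(Sz)$ is unprovable, pass to this sequent.
Otherwise do nothing. In the latter case (Ind) applies to the formula
$A\land(B\lor C(z))$, and with substitution it proves
\begin{equation}\label{indinst}
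A\land C(0)\Ra B\lor C(t)\qquad\text{for every term }t.
\end{equation}
\end{enumerate}
Let $\Gamma$ consist of $A_0$ and all formulas ever added on the left. Every
formula is eventually placed on some side, and by unprovability never on both.
For the same reason, for $m,n\ge0$:
\begin{equation}\label{prime}
\text{if $C_1\land\dots\land C_m\Ra D_1\lor\dots\lor D_n$ is provable and all
$C_i\in\Gamma$, then some $D_j\in\Gamma$.}
\end{equation}

Let $M$ be the algebra of all terms modulo the relation $(s=t)\in\Gamma$, with
$[s]<[t]$ iff $(s<t)\in\Gamma$. This is well defined by \eqref{prime} and the
equality axioms. Under the assignment $x\mapsto[x]$, a formula is true in $M$
iff it belongs to $\Gamma$. This follows by induction on the formula, using
\eqref{prime} and, for $\exists$, step~2. In particular, at every stage $A$ is
true and $B$ is false, so $A_0\Ra B_0$ fails in $M$.

Every element of $M$ is the value of a term. So by substitution and
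\eqref{prime}, $M$ satisfies all provable geometric sequents. These include
(Ar), $\U$, the semiring laws, trichotomy, and the fact that nonzero elements
are successors. The relation $<$ is irreflexive, because $x+Sz=x+0$ would give
$Sz=0$ by $\U$. Its transitivity, discreteness and compatibility with the
operations follow from its defining axiom and the laws just listed. Thus
$M\models\mathsf{PA}^-$.

After substituting terms for parameters, any instance of geometric induction in
$M$ is given by some pair $(C,x)$. Consider step~3 for this pair. In the first
case $C(z)$ is true and $C(Sz)$ is false, so the hypothesis of the induction
axiom fails. In the second case \eqref{indinst} shows that $C(0)$ implies
$C(t)$ for every $t$. So $M$ satisfies geometric induction, and $M\models\IE$
by \eqref{pos}.
\end{proof}

The next lemma is our only use of the extra axiom of $\EBA$.

\begin{lemma}\label{refute}
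If $\EBA$ proves $D\Ra B$ and $D\land C\Ra\bot$, then it proves
$D\land\forall\bar x(B\to C)\Ra\bot$. The variables $\bar x$ may be free in
$D$.
\end{lemma}

\begin{proof}
By ($\forall$I), $D\Ra(\top\to B)$ and $D\Ra(C\to\bot)$. By \eqref{inst},
$\forall\bar x(B\to C)\Ra(B\to C)$. Two uses of \eqref{trans} give
$D\land\forall\bar x(B\to C)\Ra(\top\to\bot)$. Now cut with
$\top\to\bot\Ra\bot$.
\end{proof}

\begin{lemma}\label{cancel}
Both $\BAc$ and $\EBA$ prove $\U$. Hence Lemma~\ref{transfer} holds for them as
well.
\end{lemma}

\begin{proof}
In $\BAc$ we have $(x+0)\monus x=0$. Since $x\le x+y$, we also have
$(x+Sy)\monus x=S((x+y)\monus x)$. So (Ind) gives $(x+y)\monus x=y$, and $\U$
follows.

In $\EBA$, let $P(x)$ be $Sz+x=x$. By (Ar), $P(0)\Ra\bot$ and $P(Sx)\Ra P(x)$.
So ($\forall$I) proves $\neg P(0)$ and $P(Sx)\to P(x)$. The latter and
\eqref{trans} give $\neg P(x)\Ra\neg P(Sx)$, so (Ind) proves $\neg P(x)$.
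Lemma~\ref{refute}, with $D=B=P(x)$ and $C=\bot$, now gives $P(x)\Ra\bot$.
Hence $x<x\Ra\bot$. Since $y<z\Ra x+y<x+z$, trichotomy yields $\U$.
\end{proof}

\section{Proof of (b) and (d)}\label{last}

We use two published facts about classical arithmetic.
\begin{description}
\item[Fact 1] (Kaye \cite[Corollary 4.11]{K}). Every $\Sigma_1$ formula is
equivalent in $\IE$ to an existential formula with the same free variables. In
particular, $\IE$ proves $\IS$.
\item[Fact 2] (see \cite[Chapter I, \S1]{HP}). The graph of every primitive
recursive function is defined in $\N$ by a $\Sigma_1$ formula $A(\bar x,y)$
such that $\IS\vdash\forall\bar x\,\exists!y\,A(\bar x,y)$.
\end{description}
By Fact 1 and \eqref{pos}, we can choose for each $\Sigma_1$ formula $A$ of $L$
an $\exists_1^+$ formula $A^+$ of $L$ that has the same free variables and is
equivalent to $A$ in $\IE$.

\begin{proof}[Proof of (b)]
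Let $f\in\PR$, and take $A$ from Fact 2. Then $A^+$ defines the graph of $f$ in
$\N$. Its existence and uniqueness sequents are geometric and provable in
$\IE$. By Lemmas~\ref{transfer} and~\ref{cancel}, they are provable in
$\BA+\U$, $\BAc$ and $\EBA$. So the $\exists_1^+$ formula $A^+$ defines $f$ in
each of these theories. The reverse inclusions are \eqref{ub}.
\end{proof}

Together with the proof of (a), this also establishes the last sentence of the
theorem.

\begin{proof}[Proof of (d)]
We show that $\EBA\vdash A\Lr A^+$, by induction on the $\Sigma_1$ formula $A$.
Note that subformulas of $\Sigma_1$ formulas are $\Sigma_1$. We use
Lemma~\ref{transfer} for $\EBA$, as Lemma~\ref{cancel} allows.

If $A$ is prime, Lemma~\ref{transfer} gives $A\Lr A^+$ directly. If $A$ is
$B\land C$, $B\lor C$ or $\exists xB$, the same lemma shows that $A^+$ is
provably equivalent to $B^+\land C^+$, $B^+\lor C^+$ or $\exists xB^+$
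respectively, and the induction hypothesis applies.

Let $A=\forall\bar x(B\to C)$; this covers both implication and bounded
universal quantification. Then $B$, $C$ and $\neg C$ are $\Delta_0$. Put
$D=B^+\land(\neg C)^+$, which classically says that $\bar x$ is a
counterexample to $A$. The geometric sequents
\[
A^+\land B^+\Ra C^+,\qquad D\land C^+\Ra\bot,\qquad
\top\Ra A^+\lor\exists\bar xD
\]
are provable in $\IE$, and hence in $\EBA$. By the induction hypothesis,
$\EBA$ proves $B\Lr B^+$ and $C\Lr C^+$. No variable of $\bar x$ is free in $A$
or in $A^+$.

The first sequent therefore gives $A^+\land B\Ra C$, and ($\forall$I) gives
$A^+\Ra A$. The second gives $D\land C\Ra\bot$. Since also $D\Ra B$,
Lemma~\ref{refute} gives $A\land D\Ra\bot$, and so
$A\land\exists\bar xD\Ra\bot$. With the third sequent this gives $A\Ra A^+$.
\end{proof}

\begin{thebibliography}{10}

\bibitem{AH} M. Ardeshir and B. Hesaam, An introduction to Basic Arithmetic,
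\emph{Logic Journal of the IGPL} 16 (2008), 1--13.

\bibitem{AKS} M. Ardeshir, E. Khaniki and M. Shahriari, The provably total
recursive functions and the MRDP theorem in Basic Arithmetic and its
extensions, arXiv:2003.01603.

\bibitem{B} S. R. Buss, First-order proof theory of arithmetic, in
\emph{Handbook of Proof Theory}, North-Holland, 1998, 79--147.

\bibitem{GD} H. Gaifman and C. Dimitracopoulos, Fragments of Peano's arithmetic
and the MRDP theorem, in \emph{Logic and Algorithmic}, Monographies de
L'Enseignement Math\'ematique 30, 1982, 187--206.

\bibitem{HP} P. H\'ajek and P. Pudl\'ak, \emph{Metamathematics of First-Order
Arithmetic}, Springer, 1993.

\bibitem{K} R. Kaye, Diophantine induction, \emph{Annals of Pure and Applied
Logic} 46 (1990), 1--40.

\bibitem{M} J. Mycielski, Some compactifications of general algebras,
\emph{Colloquium Mathematicum} 13 (1964), 1--9.

\bibitem{R} W. Ruitenburg, Basic predicate calculus, \emph{Notre Dame Journal
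of Formal Logic} 39 (1998), 18--46.

\bibitem{S} S. Salehi, Provably total functions of Basic Arithmetic,
\emph{Mathematical Logic Quarterly} 49 (2003), 316--322.

\bibitem{Y} L. Ye, Categorical structure in coherent theory of arithmetic,
arXiv:2304.05477.

\end{thebibliography}
\end{document}
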